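\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the sharp gradient estimate]
{A Short Proof of the Sharp Gradient Estimate for the Lane--Emden System}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the sharp gradient estimate of Lee, Li, and Wei
for positive entire solutions of the Lane--Emden system. The main
observation is that $u^{-q}|\nabla v|^2-Kv$, where $K$ is the optimal
constant, is subharmonic. The estimate then follows from the classical
maximum principle after truncating the source of $u$.
\end{abstract}

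\maketitle

\section{Introduction}

This note concerns positive solutions of the Lane--Emden system
\begin{equation}\label{eq:system}
-\Delta u=v^p,\qquad -\Delta v=u^q
\qquad\text{in }\mathbb R^n,
\end{equation}
where $n\ge3$ and $p,q>0$. The existence of such solutions is governed by
the critical hyperbola $\frac1{p+1}+\frac1{q+1}=\frac{n-2}{n}$. Their
nonexistence below this curve, known as the Lane--Emden conjecture, was
proved for $n\le4$ by Souplet \cite{Souplet2009}, and a proof in all
dimensions has been announced by OpenAI \cite{OpenAI2026}. On and above the
curve there are solutions, and one looks for pointwise inequalities
that all of them satisfy.

For $q=1$ and $n\ge5$, a basic inequality of this kind is
$|\nabla v|^2<\frac{n-4}{2}uv$, which says that the metric
$v^{4/(n-4)}|dx|^2$ has positive scalar curvature. We refer to
Fazly--Wei--Xu \cite{FazlyWeiXu2015} and Ng\^o--Nguyen
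\cite{NgoNguyen2026} for refinements, and to Gursky--Malchiodi
\cite{GurskyMalchiodi2015} and Ma--Wu--Wu \cite{MaWuWu2025} for related
results on manifolds. Lee, Li, and Wei \cite[Theorem~1.1]{LeeLiWei2026}
recently found the sharp counterpart for $q>1$. Our purpose is to give a
simpler proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Assume that $n\ge3$, $p>0$, and $2<(n-2)q<n$. Every positive classical
solution $(u,v)$ of \eqref{eq:system} satisfies
\begin{equation}\label{eq:main}
|\nabla v|^2<Ku^qv\quad\text{in }\mathbb R^n,
\qquad\text{where}\quad
K:=\frac{(n-2)q-2}{n-(n-2)q}.
\end{equation}
\end{theorem}

The statement in \cite{LeeLiWei2026} also assumes $p\ge q>1$, which we
shall not need. As shown there, $K$ cannot be lowered when $(p,q)$ lies on
the critical hyperbola.

The proof in \cite{LeeLiWei2026} combines a differential identity with
six parameters, a weighted Bernstein estimate for operators with drift,
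and a continuity method in the constant. We replace these by the fact that
\begin{equation}\label{eq:P}
P:=\frac{|\nabla v|^2}{u^q}-Kv
\end{equation}
is subharmonic whenever $u$ is positive and superharmonic and
$-\Delta v=u^q$. Since only the sign of $\Delta u$ matters, we may cut off
the source $v^p$ and solve the two Poisson equations one after the other.
For the resulting pair, the first term of \eqref{eq:P} tends to zero at
infinity, so the maximum principle applies.

Our starting point is the motivating example in
\cite[Section~3.1]{LeeLiWei2026}, from which we take the form of $P$ and
the completion of the square in the Hessian. There the operator
$\operatorname{div}(u^{2q-4a}\nabla\,\cdot\,)$, with $a>q/2$, is applied to
$\frac12u^{-q}|\nabla v|^2-C_av$. The constant $C_a$ is determined by
cancelling the term $\langle\nabla u,\nabla v\rangle$, and it blows up as
$a\downarrow q/2$. The new point is to work at the endpoint $a=q/2$, where
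the operator is the Laplacian, and to absorb the mixed term into a square.
This produces exactly the constant $K$. The use of such auxiliary functions
is the classical $P$-function method \cite{Modica1985,Sperb1981}.
For $q=1$, integral representations were used to obtain the sign of the
scalar curvature by Li--Xu \cite{LiXu2024} and in
\cite[Lemma~2.2]{NgoNguyen2026}. Here they serve only to control the
behavior at infinity.

Section~\ref{sec:basic} recalls two standard facts about Newtonian
potentials, with proofs. Section~\ref{sec:subharmonic} shows that $P$ is
subharmonic. In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}
and recall why it is sharp.

\section{Some basic facts on potentials}\label{sec:basic}

Write $\Gamma(x)=c_n|x|^{2-n}$ for the fundamental solution of $-\Delta$.
Fix a radially nonincreasing function $\eta\in C_c^\infty(\mathbb R^n)$
equal to $1$ on $B_1$, and put $\eta_k(x)=\eta(x/k)$ for $k\ge1$.
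Thus $0\le\eta_k\uparrow1$. The first lemma is the Riesz decomposition.

\begin{lemma}\label{lem:riesz}
If $w\in C^\infty(\mathbb R^n)$ is positive and $g:=-\Delta w\ge0$, then
$w=c+\Gamma*g$ for some constant $c\ge0$.
\end{lemma}

\begin{proof}
The function $h_k:=w-\Gamma*(\eta_kg)$ is superharmonic and has
nonnegative lower limit at infinity, so $h_k\ge0$. Moreover, $h_k$ is
harmonic in $B_k$ and decreases to $w-\Gamma*g$. By Harnack's convergence
theorem the limit is a nonnegative entire harmonic function, and by
Liouville's theorem it is constant.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $2<\alpha<n$, and let $f\in C^\infty(\mathbb R^n)$ satisfy
$0\le f\le C(1+|x|)^{-\alpha}$. Then $w:=\Gamma*f$ is a smooth solution of
$-\Delta w=f$, and $|\nabla w(x)|\le C'|x|^{1-\alpha}$ for $x\ne0$.
\end{lemma}

\begin{proof}
The potential converges because $\alpha>2$. In each $B_k$ it differs from
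$\Gamma*(\eta_kf)$ by a harmonic function, so it is smooth and
$-\Delta w=f$. Differentiating under the integral sign, and then
rotating and rescaling, we get
\[
|\nabla w(x)|
\le C''\int_{\mathbb R^n}\frac{dy}{|x-y|^{n-1}|y|^{\alpha}}
=C''|x|^{1-\alpha}\int_{\mathbb R^n}\frac{dz}{|e_1-z|^{n-1}|z|^{\alpha}}.
\]
The last integral is finite since $1<\alpha<n$.
\end{proof}

\section{Derivation of the subharmonicity}\label{sec:subharmonic}

\subsection{A model case}

Let $\alpha=(n-2)q\in(2,n)$. In $\mathbb R^n\setminus\{0\}$, the functions
\[
u=|x|^{2-n},\qquad v=\frac{|x|^{2-\alpha}}{(\alpha-2)(n-\alpha)}
\]
satisfy $\Delta u=0$, $-\Delta v=u^q$, and $P\equiv0$. This pair is not used
in the proof, but it explains why the computation below yields the optimal
constant: each inequality in it is an equality for this pair.

\subsection{The differential inequality}

\begin{proposition}\label{prop:subharmonic}
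Let $n\ge3$ and $0<q<q_*:=n/(n-2)$. If $u>0$ and $v$ are smooth functions
with $-\Delta v=u^q$, then the function $P$ in \eqref{eq:P} satisfies
\begin{equation}\label{eq:subharmonic}
\Delta P\ge q\,u^{-q-1}|\nabla v|^2\,(-\Delta u).
\end{equation}
In particular, $P$ is subharmonic if $u$ is superharmonic.
\end{proposition}

\begin{proof}
Put
\[
f:=u^q,\qquad X:=\frac{\nabla f}{f}=q\frac{\nabla u}{u},
\qquad t:=\langle X,\nabla v\rangle.
\]
Since $\Delta v=-f$, we have $\Delta|\nabla v|^2=2|\nabla^2v|^2-2ft$. Also,
\[
f\,\nabla(f^{-1})=-X,\qquad
f\,\Delta(f^{-1})=\Bigl(1+\frac1q\Bigr)|X|^2-q\frac{\Delta u}{u}.
\]
We must show that $Q:=f\Delta P+q|\nabla v|^2\Delta u/u$ is nonnegative.
By the product rule,
\[
Q=2|\nabla^2v|^2-4\nabla^2v(X,\nabla v)
+\Bigl(1+\frac1q\Bigr)|X|^2|\nabla v|^2-2ft+Kf^2.
\]
The symmetric tensor
$T:=\nabla^2v-\frac12(X\otimes\nabla v+\nabla v\otimes X)$ has trace
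$-(f+t)$, and
\[
2|T|^2=2|\nabla^2v|^2-4\nabla^2v(X,\nabla v)+|X|^2|\nabla v|^2+t^2.
\]
Therefore
\[
Q=2|T|^2+\frac1q|X|^2|\nabla v|^2+(K+1)f^2-(f+t)^2.
\]
The Cauchy--Schwarz inequality gives $|T|^2\ge(f+t)^2/n$ and
$|X|^2|\nabla v|^2\ge t^2$. As $K+1=1/(q_*-q)$ and $1-2/n=1/q_*$, we
conclude that
\[
Q\ge\frac{t^2}{q}+\frac{f^2}{q_*-q}-\frac{(f+t)^2}{q_*}
=\frac{\bigl((q_*-q)t-qf\bigr)^2}{q\,q_*\,(q_*-q)}\ge0.
\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\alpha:=(n-2)q\in(2,n)$, and note that $K>0$. Being positive, $u$ and
$v$ are smooth by elliptic regularity.

\medskip
\noindent\textbf{Step 1:} Truncation of the source.

By Lemma~\ref{lem:riesz}, there are constants $c_1,c_2\ge0$ with
\[
u=c_1+\Gamma*v^p,\qquad v=c_2+\Gamma*u^q.
\]
Here $c_1=0$, since otherwise $u\ge c_1>0$ would make $\Gamma*u^q$
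infinite. Define
\[
u_k:=\Gamma*(\eta_kv^p),\qquad v_k:=\Gamma*u_k^q.
\]
By monotone convergence, $u_k\uparrow u$ and $v_k\uparrow v-c_2$ pointwise.
The source $\eta_kv^p$ is smooth, nonnegative, compactly supported, and not
identically zero. Hence $u_k$ is smooth and superharmonic, and
\[
C_k^{-1}(1+|x|)^{-\alpha}\le u_k^q\le C_k(1+|x|)^{-\alpha}
\]
for some $C_k>0$. By Lemma~\ref{lem:decay}, $v_k$ is smooth,
$-\Delta v_k=u_k^q$, and $|\nabla v_k|\le C_k'|x|^{1-\alpha}$.

\medskip
\noindent\textbf{Step 2:} The maximum principle.

Fix $k$. By Proposition~\ref{prop:subharmonic}, the function
$P_k:=u_k^{-q}|\nabla v_k|^2-Kv_k$ is subharmonic in $\mathbb R^n$.
By Step~1,
\[
P_k\le u_k^{-q}|\nabla v_k|^2=O(|x|^{2-\alpha})\longrightarrow0
\qquad\text{as }|x|\to\infty.
\]
Thus $P_k\le0$ by the maximum principle, and so
\[
|\nabla v_k|^2\le Ku_k^qv_k\le Ku^qv.
\]
Integrating along the segment $[x,y]$ and letting $k\to\infty$, we obtain
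\[
|v(y)-v(x)|\le|y-x|\max_{[x,y]}\,(Ku^qv)^{1/2}
\qquad\text{for all }x,y\in\mathbb R^n.
\]
Letting $y\to x$ gives $|\nabla v|^2\le Ku^qv$, that is, $P\le0$.

\medskip
\noindent\textbf{Step 3:} Strict inequality.

Suppose that $P(x_0)=0$. Then $x_0$ is a maximum point of $P$, so
$\Delta P(x_0)\le0$. On the other hand, $|\nabla v|^2=Ku^qv>0$ and
$-\Delta u=v^p>0$ at $x_0$, so \eqref{eq:subharmonic} gives
$\Delta P(x_0)>0$. This contradiction shows that $P<0$ everywhere, which is
\eqref{eq:main}.
\end{proof}

\begin{remark}[Optimality of the constant]
For completeness we recall the argument of
\cite[Section~4]{LeeLiWei2026}. If $(p,q)$ lies on the critical hyperbola
and $2<\alpha<n$, then \eqref{eq:system} has a positive radial solution
with $v(r)\to0$ and $r^{n-2}u(r)\to A\in(0,\infty)$ as $r\to\infty$; see
\cite{HulshofVanDerVorst1996}. Two integrations of
$-(r^{n-1}v')'=r^{n-1}u^q$ give
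\[
-v'(r)\sim\frac{A^qr^{1-\alpha}}{n-\alpha},\qquad
v(r)\sim\frac{A^qr^{2-\alpha}}{(\alpha-2)(n-\alpha)}.
\]
Hence $|\nabla v|^2/(u^qv)\to(\alpha-2)/(n-\alpha)=K$, and
\eqref{eq:main} fails with any smaller constant.
\end{remark}

\end{document}
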